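# Dictionary Matching on Run-Length Encoded Strings Is Equivalent to Integer Sorting

Claude

*Autonomous unpublished manuscript*

## Abstract

We are given $k$ run-length encoded patterns, with $\bar m$ runs and total length $m$, and a run-length encoded text with $\bar n$ runs. Bille, Gørtz, Puglisi and Tarnow report all $\mathrm{occ}$ occurrences of the patterns in $O((\bar m+\bar n)\log\log m+\mathrm{occ})$ expected time and $O(\bar m)$ space. In the same space, we obtain expected time $O(\bar m+(\bar n+k)\sqrt{\log\log k}+\mathrm{occ})$ and deterministic time $O(\bar m+(\bar n+k)\log\log k+\mathrm{occ})$. Neither bound depends on the uncompressed lengths. We obtain the optimal time $O(\bar m+\bar n+\mathrm{occ})$ when $k\le \bar m^{1-\varepsilon}$ or $m\le\bar m^{O(1)}$.

We also show that the remaining overhead is exactly that of integer sorting. In particular, optimal expected time is possible on all inputs if and only if integers can be sorted in linear expected time.

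## 1. Introduction

A *run* of a string is a maximal block $c^\ell$ of equal letters. The run-length encoding (RLE) stores each run as the pair $(c,\ell)$. In *RLE dictionary matching* we are given the encodings of

- nonempty patterns $P_1,\dots,P_k$, of total length $m$ and with $\bar m$ runs in total, and
- a nonempty text $S$, of length $n$ and with $\bar n$ runs.

We must report all $\mathrm{occ}$ occurrences of the patterns in $S$, in any order. Put $\kappa=\min(k,\bar n)$, so that $\kappa\le k\le\bar m\le m$.

**Model.** We use the standard word RAM with multiplication and word length $w=\Omega(\log(m+n))$. Constants that depend only on $w$ are available. An *integer* is a nonnegative integer of $O(w)$ bits, and letters are integers. Words of $O(w)$ bits can be simulated with constant slowdown, so a tuple of $O(1)$ integers also counts as an integer.

As in [BGPT], the input is read-only, and space is measured in words of working memory. Our randomized algorithms never err. Factors such as $\log\log k$ are taken to be at least 1.

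### Previous results

To our knowledge, the best previous bounds are those of Bille, Gørtz, Puglisi and Tarnow [BGPT]:

- expected time $O((\bar m+\bar n)\log\log m+\mathrm{occ})$ in $O(\bar m)$ space;
- deterministic time $O((\bar m+\bar n)\log\log(m+\bar n)+\mathrm{occ})$ in $O(\bar m+\bar n)$ space.

Their only lower bound is the time to read the input. One can also query an RLE text index [EHSAV, TGIBT] once per pattern. With the published bounds, this costs a logarithmic factor and $\Theta(\bar n)$ space.

### New results

**Theorem 1.** Fix $\varepsilon>0$. RLE dictionary matching can be solved within each of the following bounds.

- **(a)** Expected time $O(\bar m+(\bar n+k)\sqrt{\log\log\kappa}+\mathrm{occ})$ and space $O(\bar m)$.
- **(b)** Deterministic time $O(\bar m+(\bar n+k)\log\log k+\mathrm{occ})$ and space $O(\bar m)$.
- **(c)** Deterministic time $O(\bar m+\bar n+k^{1+\varepsilon}+\mathrm{occ})$ and space $O(\bar m+k^{1+\varepsilon})$.
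- **(d)** Expected time $O(\bar m+\bar n+\mathrm{occ})$ and space $O(\bar m)$, if the first run of every pattern has length $\bar m^{O(1)}$. This bound is deterministic if all run lengths and letters of the patterns are at most $\bar m^{O(1)}$.

Part (a) replaces $\log\log m$ by at most $\sqrt{\log\log k}$ and removes the factor from $\bar m$ altogether. Part (b) alone subsumes both bounds of [BGPT]. Part (c) gives optimal time in $O(\bar m)$ space when $k\le\bar m^{1-\varepsilon}$, for arbitrary run lengths and alphabets.

Next we identify the complexity of the problem. In the *ranking problem* we are given two unsorted lists of integers, the *keys* and the *queries*. For each query $z$ we must compute the number of keys that are at most $z$.

**Theorem 2.**

- **(a)** RLE dictionary matching reduces, in expected time $O(\bar m+\bar n+\mathrm{occ})$, to one ranking instance with $\kappa$ keys and $O(k+\bar n)$ queries.
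- **(b)** For all $k,\bar n\ge4$, ranking with $\min(k,\bar n)$ keys and $O(k+\bar n)$ queries reduces, in expected time $O(k+\bar n)$, to $O(1)$ instances of RLE dictionary matching. Each instance has a binary alphabet, at most $k$ patterns of two runs each, at most $\bar n$ text runs, and at most $k+\bar n$ occurrences.

Thus, apart from the linear term, the two problems have the same expected complexity for every ratio of $k$ to $\bar n$. In terms of sorting we have the following.

**Theorem 3.** Let $s\ge1$ be a nondecreasing function, and let $c\ge1$ be a constant.

- **(a)** If $N$ integers can be sorted in expected time $O(Ns(N))$, then RLE dictionary matching can be solved in expected time $O(\bar m+(\bar n+k)s(\kappa)+\mathrm{occ})$. The space is $O(\bar m)$ if the sorting algorithm uses linear space.
- **(b)** If RLE dictionary matching can be solved in expected time $O(\bar m\log^c(m+n)+(\bar n+\mathrm{occ})s(\bar n))$, then $N$ integers of $w$ bits can be sorted in expected time $O(Ns(2N))$.

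In particular, expected time $O(\bar m+\bar n+\mathrm{occ})$ is achievable on all inputs if and only if integers can be sorted in linear expected time for all word lengths.

Linear-time sorting is a long-standing open problem, and we do not resolve it. By Theorem 3(b), replacing $\sqrt{\log\log\kappa}$ in Theorem 1(a) by a slower-growing function of $\kappa$ would improve the best known sorting bound [HT]. By Theorem 3(a) and signature sort [AHNR], optimal expected time is also achieved whenever $w\ge\log^{2+\varepsilon}\kappa$.

Our algorithms process the text in batches. The main algorithm of [BGPT] is *online*: it reports the occurrences that end in a run before reading the next run. For deterministic algorithms, we show that online processing is strictly slower.

**Theorem 4.** Consider a deterministic online algorithm with unlimited preprocessing time and $\bar m\log^{O(1)}\bar m$ space. For infinitely many $N$, with $w=\Theta(\log N)$, it spends $\Omega(N\log\log N)$ time on the text of some binary instance with $\bar m,\bar n,\mathrm{occ}=\Theta(N)$ and $m,n=O(N^3)$.

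Theorem 1(d) solves these instances deterministically in $O(N)$ time.

### Approach

The interior runs of a pattern must match exactly, while its first and last runs each give an inequality. Treating these inequalities as a range query is known from RLE text indexes [EHSAV, TGIBT]. Treating runs as letters in an Aho–Corasick automaton is the starting point of [BGPT].

We delete the lengths of both end runs, which leaves an ordinary exact matching problem. We then place the patterns and a batch of text runs as leaves of one forest. After ordering siblings suitably, the text runs that satisfy both the exact condition and the first inequality of a pattern form an interval of leaves. A range-maximum structure handles the last inequality. The ordering needs only one ranking instance per batch.

## 2. Tools

We use the following published results. Each uses linear space.

- **(T1) Sorting.** $N$ integers can be sorted in expected time $O(N\sqrt{\log\log N})$ [HT]. They can be sorted deterministically in time $O(N\log\log N)$ [Han], and also in time $O(N(1+\log N/\log w))$ [PT14].
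- **(T2) Splitting.** $N$ distinct integers can be partitioned deterministically in $O(N)$ time into a sequence of sets, each of size at most $\sqrt N$, such that the elements of each set are smaller than those of the next [HT].
- **(T3) Dictionaries.** A static dictionary on $N$ integers, with constant lookup time, can be built deterministically in $O(N\log N)$ time [HMP].
- **(T4) Suffix trees.** The suffix tree of a string of length $N$ over $\{0,\dots,N\}$, with sorted child lists, can be built deterministically in $O(N)$ time [Far].
- **(T5) Range maxima.** An array can be preprocessed deterministically in linear time so that the position of a maximum in any interval is found in constant time [BF].

**Lemma 5.** Ranking with $a\ge1$ keys and $b$ queries can be solved

1. in time $O((a+b)s(a))$, if $a$ integers can be sorted in time $O(a\,s(a))$, using $O(a+b)$ space besides that of the sorting algorithm;
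2. deterministically in $O(a^{1+\varepsilon}+b)$ time and space, for any fixed $\varepsilon>0$;
3. deterministically in $O(B)$ time and space, if $a,b=O(B)$ and all keys are at most $B^{O(1)}$.

*Proof.* (1) Sort the keys. Divide the queries into groups of size $a$, padding the last group. Sort each group and merge it with the keys.

(2) Add dummy queries so that the total number $N$ of items satisfies $a^{1+\varepsilon}\le N=O(a^{1+\varepsilon}+b)$. Then $a\le N^{1-\delta}$ for $\delta=\varepsilon/(1+\varepsilon)$. Make the items distinct by appending tie-breakers that put keys before equal queries.

Apply (T2) recursively to constant depth, until every part has size at most $N^{\delta/2}$. The parts that contain a key have total size at most $N^{1-\delta/2}$, so merge sort sorts all of them in $O(N)$ time. Every key is now correctly ordered with respect to every query, and one scan gives the ranks.

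(3) Replace every query above the largest key by that key, and radix sort in base $B+1$. ∎

The next lemma is Han and Thorup's application of splitting to string sorting [HT]. We include a proof.

**Lemma 6.** The trie of $k$ nonempty integer strings of total length $M$, with sorted child lists, can be built deterministically in $O(M+k\log\log k)$ time and $O(M)$ space.

*Proof.* It suffices to sort the strings, since the trie can then be built in $O(M)$ time by comparing consecutive strings. Append a smallest end marker to each string.

Consider a group of $g\ge2$ strings known to agree on their first $d$ symbols. Apply (T2) to the pairs (symbol at position $d+1$, string index). Cut each part into at most three pieces: the strings with the part's minimum symbol, those with a symbol strictly between the minimum and maximum, and those with the maximum symbol. Unite consecutive pieces that have the same single symbol.

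This takes $O(g)$ time, and the pieces now have disjoint, increasing ranges of symbols. A piece with a single symbol is processed recursively with $d+1$, unless that symbol is the end marker. Every other piece has at most $\sqrt g$ strings and is processed recursively with $d$.

Each time a string takes part in a step, either its $d$ increases or its group size drops to at most the square root. So a string $K$ takes part in $O(|K|+\log\log k)$ steps. ∎

## 3. Exact matching

In the *longest suffix problem* we are given a list $\mathcal K$ of $k$ nonempty integer strings of total length $M$, and an integer string $T$ of length $L$. There are two tasks.

- Identify equal strings of $\mathcal K$, and find for each string its longest proper suffix in $\mathcal K$, if any.
- For $p=1,\dots,L$ in order, output the longest string of $\mathcal K$ that is a suffix of $T[1..p]$, if any.

**Lemma 7.** The longest suffix problem can be solved in $O(M)$ space and

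1. expected time $O(M+L)$;
2. deterministic time $O(M+L+k\log k)$;
3. deterministic time $O(M+(k+L)\log\log k)$;
4. deterministic time $O(M+L)$, if all symbols in $\mathcal K$ are at most $M^{O(1)}$.

*Proof.* **(1) and (2).** Use the Aho–Corasick automaton [AC] of $\mathcal K$. Store with each state the first terminal state on its failure chain, counting the state itself. These pointers answer both tasks. Given the trie, constructing the automaton and scanning $T$ take $O(M+L)$ elementary steps and child lookups.

For (1), build the trie with a hash table indexed by (node, symbol).

For (2), build the trie by Lemma 6. A lookup at a node with one child is a single comparison. The trie has at most $k$ leaves, so fewer than $2k$ edges leave nodes with several children. Store these edges in the dictionary (T3).

**(3).** If $M\ge k^2$, use (2). So assume $M<k^2$. We match the trie against suffix trees of text windows, a device also used in [FGGK].

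By Lemma 6, build the trie $Q$ of the reversed strings of $\mathcal K$. Nearest terminal proper ancestors in $Q$ answer the first task.

Cut $T$ into blocks of length $M$, the last possibly shorter. For each block, let the window $W$ consist of the preceding block, if any, and the block itself. Any string of $\mathcal K$ that ends in the block lies within $W$. Sort the symbols of $W$ by (T1) and replace them by their ranks. Since $|W|\le2k^2$, this takes $O(|W|\log\log k)$ time. By (T4), build the suffix tree of the reversal of $W$ followed by a unique smallest end marker.

Now find, top-down, the locus in this suffix tree of each node of $Q$, discarding nodes that have none. To process a node, merge its sorted child list with the sorted list of symbols that can follow its locus, comparing original symbols. A locus inside an edge has only one such symbol. Distinct nodes of $Q$ have distinct loci, so each child list of either tree is scanned at most once. This takes $O(M)$ time.

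For each terminal node of $Q$ that has a locus, record its string at the explicit suffix tree node at or immediately below that locus. For a position $p$ in the block, the strings of $\mathcal K$ ending at $p$ are exactly those recorded on the path from the root to the leaf of $p$. One traversal finds the longest of them for every leaf.

There are $\lceil L/M\rceil$ windows, of total length at most $2L$. This gives the time bound. The space is reused between windows.

**(4).** Use the window algorithm of (3), for any $M$. To build $Q$ in $O(M)$ time, rank the symbols by radix sort and then apply lexicographic radix sort to the strings [AHU]. If $h$ is the largest symbol in $\mathcal K$, replace each text symbol larger than $h$ by $h+1$. Each window can then be radix sorted in $O(M)$ time. ∎

## 4. The algorithm

### 4.1 Skeletons

Write $S=c_1^{\ell_1}\cdots c_{\bar n}^{\ell_{\bar n}}$ and define the integer string
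$$T=(c_1\,\ell_1\,c_1)(c_2\,\ell_2\,c_2)\cdots(c_{\bar n}\,\ell_{\bar n}\,c_{\bar n}).$$
The parentheses are only for readability. We read $T$ directly from the input and never store it. Let $T_j=T[1..3j-2]$ be the prefix that ends with the first copy of $c_j$.

Let $P_i=d_1^{e_1}\cdots d_r^{e_r}$ have $r=r_i$ runs. If $r\ge2$, define its *skeleton* $K_i$ and its *thresholds* $x_i,y_i$ by
$$K_i=d_1\,(d_2\,e_2\,d_2)\cdots(d_{r-1}\,e_{r-1}\,d_{r-1})\,d_r,\qquad x_i=e_1,\qquad y_i=e_r.$$
If $r=1$, put $K_i=d_1$, $x_i=0$ and $y_i=e_1$. For example, $\mathtt a^5\mathtt b^3\mathtt a^2$ has skeleton $\mathtt a\,\mathtt b\,3\,\mathtt b\,\mathtt a$ and thresholds $5$ and $2$.

We have $|K_i|=\max(1,3r_i-4)$. So the total length of the skeletons lies between $\bar m$ and $3\bar m$, and $|K_i|=1$ exactly when $r_i=1$.

Call $(i,j)$ a *hit* if some occurrence of $P_i$ ends in the $j$th run of $S$.

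**Lemma 8.** If $K_i$ is a suffix of $T_j$, then $j\ge r_i$. If moreover $r_i\ge2$, then the symbol preceding this suffix is $\ell_{j-r_i+1}$. The pair $(i,j)$ is a hit if and only if

- (H1) $K_i$ is a suffix of $T_j$,
- (H2) $x_i\le\ell_{j-r_i+1}$, and
- (H3) $y_i\le\ell_j$.

*Proof.* For $r_i=1$ the conditions say that $d_1=c_j$ and $e_1\le\ell_j$, as required.

Let $r=r_i\ge2$. The inequality $3r-4\le3j-2$ holds exactly when $j\ge r$. In that case, align $K_i$ with the end of $T_j$. Then:

- $d_r$ faces the first copy of $c_j$;
- for $1<h<r$, the triple $d_he_hd_h$ faces the triple of run $j-r+h$;
- $d_1$ faces the second copy of $c_{j-r+1}$, which is preceded by $\ell_{j-r+1}$.

So (H1) says that the runs of $P_i$ agree with runs $j-r+1,\dots,j$ of $S$ in all letters and all interior lengths. An occurrence must align the run boundaries of $P_i$ with consecutive run boundaries of $S$. Hence one ends in run $j$ exactly when (H1) holds and the two outer text runs are long enough, which is (H2) and (H3). ∎

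Let $o_j=\ell_1+\dots+\ell_{j-1}$. A hit $(i,j)$ with $r_i\ge2$ gives exactly one occurrence, ending at position $o_j+y_i$. A hit with $r_i=1$ gives the occurrences ending at $o_j+y_i,\dots,o_j+\ell_j$. There are thus at most $\mathrm{occ}$ hits, and it suffices to list each hit once.

### 4.2 The forest of a batch

Let $J$ be a set of consecutive text run indices, called a *batch*. Define a forest $F_J$ with three kinds of nodes.

- There is a *skeleton node* for each distinct skeleton. Its parent is its longest proper suffix that is a skeleton. If there is none, it is a root.
- There is a *text leaf* for each $j\in J$ such that some skeleton is a suffix of $T_j$. Its parent is the longest such skeleton, and its string is $T_j$.
- There is a *pattern leaf* for each $i$. Its parent is $K_i$.

The forest has at most $2k+|J|$ nodes. The suffixes of $T_j$ are totally ordered by the suffix relation, so
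$$\text{(H1) holds for }(i,j)\iff\text{text leaf }j\text{ exists and is a descendant of }K_i.\tag{1}$$

Give each non-root node an integer *label*. Pattern leaf $i$ gets the label $x_i$. Let $Z$ be any other child of a skeleton node $K$.

- If $|K|=1$, the label of $Z$ is $0$.
- Otherwise $K$ is a proper suffix of the string of $Z$, and the label of $Z$ is the symbol that precedes this suffix.

Each label is read from a skeleton or from the input in constant time.

We do not need to sort the labels completely. Call a list $A$ of keys *separating* if, whenever $\ell_h<x_i$, it contains a key in the interval $(\ell_h,x_i]$. Both
$$A_P=(x_1,\dots,x_k)\qquad\text{and}\qquad A_S=(\ell_1+1,\dots,\ell_{\bar n}+1)$$
are separating. Fix a separating list $A$, and let $\rho(z)$ be the number of keys of $A$ that are at most $z$. Since $\rho$ is nondecreasing and $A$ is separating,
$$x_i\le\ell_h\iff\rho(x_i)\le\rho(\ell_h)\qquad\text{for all }i,h.\tag{2}$$

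Order the children of each node by increasing $\rho(\text{label})$. Among ties, put pattern leaves first. Order the roots arbitrarily, and traverse $F_J$ depth-first.

**Lemma 9.** For $j\in J$, the pair $(i,j)$ satisfies (H1) and (H2) if and only if the traversal visits text leaf $j$ after pattern leaf $i$ and before leaving the subtree of $K_i$.

*Proof.* By (1), both statements imply that text leaf $j$ is a descendant of $K_i$, so assume this. Let $Z$ be the child of $K_i$ on the path to $j$, possibly $j$ itself, and let $z$ be its label. Pattern leaf $i$ is a sibling of $Z$, and $Z$ is not a pattern leaf. Therefore $j$ is visited after pattern leaf $i$ exactly when $\rho(x_i)\le\rho(z)$.

If $r_i=1$, then $x_i=z=0$. Both this inequality and (H2) hold.

If $r_i\ge2$, then $K_i$ is a proper suffix of the string of $Z$, which in turn is a suffix of $T_j$. So $z$ is the symbol preceding the suffix $K_i$ in $T_j$. By Lemma 8, $z=\ell_{j-r_i+1}$. By (2), the inequality $\rho(x_i)\le\rho(z)$ is equivalent to (H2). ∎

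### 4.3 Reporting

**Proposition 10.** Let $B\ge k$ be an integer, and let $A$ be a separating list with at most $k$ keys. RLE dictionary matching can be solved using

- one instance of the longest suffix problem with $k$ strings, $\bar m\le M\le3\bar m$ and $L=3\bar n$;
- $\lceil\bar n/B\rceil$ ranking instances, solved one at a time, each with keys $A$ and at most $3B$ queries;
- additional deterministic time $O(\bar m+\bar n+\mathrm{occ})$ and space $O(\bar m+B)$.

*Proof.* Run the longest suffix algorithm on the skeletons and $T$. Its first task gives the skeleton nodes and their parents. Divide the text runs into batches of size $B$, the last possibly smaller. Process each batch $J$ as follows.

1. Advance the longest suffix algorithm through $J$, keeping its outputs at the positions $3j-2$. Compute the offsets $o_j$. Build $F_J$ with its labels.
2. Compute $\rho$ for all labels with one ranking instance. There are at most $2k+|J|\le3B$ labels.
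3. Counting sort the non-root nodes by $\rho(\text{label})\in\{0,\dots,k\}$, with pattern leaves first among ties. Append them in this order to the child lists of their parents.
4. Traverse $F_J$. Let $j_1,j_2,\dots$ be the text leaves in the order visited, and put $Y[t]=\ell_{j_t}$. For each $i$, let $\alpha_i$ be the number of text leaves visited before pattern leaf $i$. Let $\beta_i$ be the number visited before leaving the subtree of $K_i$.
5. Build the range-maximum structure (T5) on $Y$. For each $i$, report $(i,j_t)$ for all $t\in(\alpha_i,\beta_i]$ with $Y[t]\ge y_i$.

By Lemmas 8 and 9, step 5 reports exactly the hits with $j\in J$, each once.

To carry out step 5 on a nonempty interval, find its maximum. Stop if the maximum is below $y_i$. Otherwise report its position and recurse on both sides of it. This costs $O(1)$ time per pattern and $O(1)$ time per hit.

Apart from the two subroutines and the output, a batch takes $O(k+|J|)$ time and space. Since $k\lceil\bar n/B\rceil\le\bar n+k$, the total additional time is $O(\bar m+\bar n+\mathrm{occ})$. ∎

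### 4.4 Proofs of the upper bounds

We apply Proposition 10 with different choices. Let $A_{\min}$ be the shorter of $A_P$ and $A_S$. It has $\kappa$ keys.

**Theorems 3(a) and 1(a).** Take $A=A_{\min}$ and $B=k$, and use Lemmas 7(1) and 5(1). The ranking instances take total expected time
$$\lceil\bar n/k\rceil\cdot O(k\,s(\kappa))=O((\bar n+k)s(\kappa)).$$
With a linear-space sorting algorithm, the space is $O(\bar m)$. By (T1) we may take $s(N)=\sqrt{\log\log N}$.

**Theorem 1(b).** Take the same $A$ and $B$. Use Lemma 7(3), and Lemma 5(1) with Han's deterministic sorting algorithm.

**Theorem 1(c).** Take $A=A_P$ and $B=\Theta(k^{1+\varepsilon})$ with $B\ge k$. Use Lemmas 7(2) and 5(2). Each ranking instance takes $O(B)$ time and space, so together they take $O(\bar n+B)$ time. The term $k\log k$ is $O(k^{1+\varepsilon})$.

**Theorem 1(d).** Take $A=A_P$ and $B=\bar m$. By Lemma 5(3), the ranking instances take $O(\bar n+\bar m)$ time in total. Use Lemma 7(1), or Lemma 7(4) under the stronger hypothesis.

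**Theorem 2(a).** Take $A=A_{\min}$ and $B=\max(k,\bar n)$, so that there is one batch. Use Lemma 7(1). ∎

## 5. Reductions from ranking and sorting

Suppose that all keys and queries lie in $[0,U]$. Distinct keys $p_1<\dots<p_a$ cut this range into the *cells*
$$[0,p_1-1],\ [p_1,p_2-1],\ \dots,\ [p_a,U],$$
where the first is omitted if it is empty. In the *location problem*, the keys are distinct and given in sorted order, and we must find the cell of each query.

**Lemma 11.** Location with $a$ keys and $b$ queries reduces in expected time $O(a+b)$ to one binary instance of RLE dictionary matching. The instance has two-run patterns, run lengths at most $U+1$, and at most $b$ occurrences. It can be chosen to have either

- (I) at most $a+1$ patterns and $2b$ text runs, or
- (II) at most $b$ patterns and at most $2(a+1)$ text runs.

*Proof.* For $u,v\in[0,U]$, define the gadget
$$G(u,v)=\mathtt 0^{\,u+1}\,\mathtt 1^{\,U+1-v}.$$
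In a concatenation of gadgets, the substring $\mathtt{01}$ occurs once inside each gadget and nowhere else. Hence the pattern $G(u,v)$ has exactly one occurrence in each text gadget $G(u',v')$ with $u\le u'$ and $v'\le v$, and no other occurrences.

For (I), take a pattern $G(p,q)$ for each cell $[p,q]$, and a text gadget $G(z,z)$ for each query $z$.

For (II), remove duplicate queries by hashing. Take a pattern $G(z,z)$ for each query $z$, and a text gadget $G(q,p)$ for each cell $[p,q]$.

In both cases a cell and a query produce an occurrence exactly when $p\le z\le q$. So each query produces exactly one occurrence.

It remains to recover the index of the text gadget from the reported position. In (I), every text gadget has length $U+2$, so one division suffices. In (II), the start of an occurrence and the first run length of its pattern determine the position of its $\mathtt{01}$. We store these positions, one per text gadget, in a hash table. ∎

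The next lemma is samplesort [FM] with buckets small enough for fusion trees.

**Lemma 12.** Fix $c\ge1$. Sorting $N$ integers reduces in expected time $O(N)$ to one location instance with at most $\lceil N/w^c\rceil$ keys and at most $N$ queries.

*Proof.* Remove duplicates by hashing, and restore them at the end. Draw $a=\lceil N/w^c\rceil$ independent uniform samples from the remaining elements. Since $\log N=O(w)$, merge sort sorts the samples in $O(N)$ time. Use the distinct samples as keys, and locate all elements. Sort each cell with the last algorithm of (T1), and concatenate the cells.

Fix an element $z$, and let $g_z$ be the number of elements in its cell. An element $d$ places from $z$ in sorted order shares this cell only if none of $d$ specified elements was sampled. This has probability at most $(1-d/N)^a\le e^{-da/N}$. Hence
$$\mathbb E[g_z]\le1+2\sum_{d\ge1}e^{-da/N}\le1+\frac{2N}{a}\le1+2w^c.$$
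Sorting the cells takes time $O\big(\sum_z(1+\log g_z/\log w)\big)$. By Jensen's inequality, $\mathbb E[\log g_z]\le\log\mathbb E[g_z]=O(\log w)$. So the expected time is $O(N)$. ∎

**Proof of Theorem 2(b).** Put
$$a=\lfloor\min(k,\bar n)/2\rfloor-1\ge1,\qquad b=\lfloor\max(k,\bar n)/2\rfloor\ge a.$$
Ranks add over a partition of the keys. So the given instance splits into $O(1)$ ranking instances, each with at most $a$ keys and $b$ queries.

In each of them, sort the keys by Lemma 12, merge equal keys, and compute prefix counts. Then locate the queries, which gives their ranks. This uses two location instances, each with at most $a$ keys and $b$ queries.

If $k\le\bar n$, then $a+1\le k$ and $2b\le\bar n$, and we apply Lemma 11(I). Otherwise $b\le k$ and $2(a+1)\le\bar n$, and we apply Lemma 11(II). ∎

**Proof of Theorem 3(b).** If $N\le w^c$, then (T1) sorts in linear time. Otherwise apply Lemmas 12 and 11(I) with $U=2^w-1$. The resulting matching instance has
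$$\bar m=O(N/w^c),\qquad\bar n\le2N,\qquad\mathrm{occ}\le N,\qquad\log(m+n)=\Theta(w).$$
The assumed algorithm solves it in expected time $O(N+Ns(2N))$. ∎

Since $\log(m+n)=\Theta(w)$ in this instance, Theorem 3(b) also holds for matching algorithms that require the word length to be exactly logarithmic in the string lengths.

## 6. The online lower bound

We use the following case of the cell-probe lower bound of Pătraşcu and Thorup [PT06]. Suppose that $N$ keys from $[0,N^2-1]$ are stored in $N\log^{O(1)}N$ words of $\Theta(\log N)$ bits. Then a deterministic predecessor query needs $\Omega(\log\log N)$ probes in the worst case.

**Proof of Theorem 4.** Let $N$ be a power of two. Consider the instances of Lemma 11(I) with $N$ keys, $N$ queries and $U=N^2-1$. They have the stated parameters. Suppose that the algorithm spends at most $Nt$ steps on the text of each of them.

Fix the keys. There is a sequence of fewer than $N$ queries after which every possible next query is processed in at most $t$ steps. Otherwise we could choose $N$ queries one after another, each costing more than $t$ steps.

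Take the state of the algorithm after such a sequence, including its registers, the patterns and the text read so far. Add a table that maps each pattern to the left endpoint of its cell, or to "no predecessor" for the cell below all keys. This is a static data structure of $N\log^{O(1)}N$ words.

To find the predecessor of $z$, simulate the algorithm on the two runs of $G(z,z)$. The simulation remembers any writes locally, which is free in the cell-probe model. Since the algorithm is online, it reports the pattern of the cell containing $z$ within $t$ steps. So predecessor queries take $O(t+1)$ probes for every key set, and $t=\Omega(\log\log N)$. ∎
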